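\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\Hbar}{\overline{\mathbb H}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Zero-free regions of the independence polynomial]{Sharp convergence and boundary regularity for the zero-free regions of the independence polynomial}
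\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cU_d$ be the maximal open zero-free region of the independence polynomial for graphs of maximum degree at most $d+1$. Bencs, Buys and Peters proved that $d\cdot\cU_d$ converges to a domain $\cU_\infty$. We prove that
\[
(d-C)\cdot\cU_d\subseteq\cU_\infty\subseteq(d+1)\cdot\cU_d
\]
for an absolute constant $C$ and all $d>C$, with the second inclusion valid in every degree. The rate of convergence is exactly of order $1/d$.

We also show that the boundary of $\cU_\infty$ is piecewise real analytic away from the negative real axis, as predicted by de Boer, Buys, Peters and Regts. Finally, for every $d\ge2$ we prove that $\cU_d$ is strictly smaller than the cardioid, and that it has a cusp with exponent $3/2$ at the Shearer point.
\end{abstract}

\maketitle

\section{Introduction}

The complex zeros of a partition function carry both physical and algorithmic information. By the work of Yang and Lee \cite{YL}, a phase transition requires zeros to approach a physical parameter. By the work of Barvinok \cite{Bar} and of Patel and Regts \cite{PaR}, a zero-free domain around the origin gives efficient approximation algorithms on graphs of bounded degree.

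We study the partition function of the hard-core model, that is, the independence polynomial
\[
Z_G(\lambda)=\sum_{I\subseteq V(G)\text{ independent}}\lambda^{|I|}.
\]
For $d\ge2$, let $\cZ_d$ be the set of all zeros of $Z_G$ for graphs $G$ of maximum degree at most $d+1$, and put $\cU_d=\bC\setminus\overline{\cZ_d}$. This region lies in the cardioid
\[
\cC_d=\left\{\frac{-d^du}{(u+d)^{d+1}}:|u|<1\right\},
\]
see \cite{BGGS,BBGPR}. By \cite{She,SS,PR}, both sets meet the real axis in the interval $(-\lambda^*(d),\lambda_c(d))$, where
\[
\lambda^*(d)=\frac{d^d}{(d+1)^{d+1}},\qquad \lambda_c(d)=\frac{d^d}{(d-1)^{d+1}}.
\]

Bencs, Buys and Peters \cite{BBP} proved that $d\cdot\cU_d$ converges in the Hausdorff distance to a domain $\cU_\infty$ (Definition~\ref{def:trap}), which lies in the limit cardioid $\cC_\infty=\{-ue^{-u}:|u|<1\}$. Their proof uses compactness. It gives no rate, and no conclusion about any specified degree. Our first result gives both.

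\begin{thm}\label{thm:A}
Let $C=10^4$.
\begin{enumerate}
\item For every $d\ge2$ we have $\cU_\infty\subseteq(d+1)\cdot\cU_d$.
\item For every $d>C$ we have $(d-C)\cdot\cU_d\subseteq\cU_\infty$.
\end{enumerate}
For $d>C$, the Hausdorff distance between $d\cdot\cU_d$ and $\cU_\infty$ lies between $e/d$ and $eC/(d-C)$.
\end{thm}

We have not optimized $C$. Both scaling factors are optimal up to additive constants: if $a\cdot\cU_d\subseteq\cU_\infty\subseteq b\cdot\cU_d$ with $a,b>0$, then restricting to the real axis gives $a\le d-\frac32+O(1/d)$ and $b\ge d+\frac12-O(1/d)$. It is conjectured in \cite{BBGPR} that $\cU_d$ is connected. Theorem~\ref{thm:A} confines any further components to a shell of relative width $O(1/d)$.

Our second result concerns the boundary of the limit. An explicit piece of it, near the point $e$, was found in \cite{BBP}. De Boer, Buys, Peters and Regts \cite[Section~2.1]{BBPR} later predicted that the boundary is piecewise real analytic everywhere off the negative real axis. We confirm this.

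\begin{thm}\label{thm:B}
The boundary of $\cU_\infty$ is a Jordan curve that meets each ray from $0$ once. Every closed subarc not containing $-1/e$ is a union of finitely many points and finitely many real-analytic arcs.
\end{thm}

It was also shown in \cite{BBP} that $\partial\cU_\infty$ and $\partial\cC_\infty$ meet only on the real axis. Our third result proves this in finite degree, and determines the shape of the zero-free region at the negative real boundary point. We write $\lambda^*(\infty)=1/e$.

\begin{thm}\label{thm:C}
\begin{enumerate}
\item For every $d\ge3$, the boundaries of $\cU_d$ and $\cC_d$ meet only in $-\lambda^*(d)$ and $\lambda_c(d)$.
\item There are absolute constants $c_1,c_2>0$ with the following property. Let $2\le d\le\infty$, and let $s,\beta\in\bR$ with $|\beta|<2/5$. Then $-\lambda^*(d)e^{s+i\beta}$ belongs to $\cU_d$ if $s<c_1|\beta|^{2/3}$, and does not belong to $\cU_d$ if $s>c_2|\beta|^{2/3}$.
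\end{enumerate}
\end{thm}

The inequality $\cU_d\ne\cC_d$ was known for $2\le d\le8$, by computer-assisted work of Buys \cite{Buy}, and for sufficiently large $d$ by \cite{BBP}, where it was expected to hold in general. Part (1), together with the case $d=2$ of \cite{Buy}, settles this.

\begin{corollary}
For every $d\ge2$ we have $\cU_d\ne\cC_d$.
\end{corollary}

We leave open the case $d=2$ of Theorem~\ref{thm:C}(1), and the question whether infinitely many analytic pieces of $\partial\cU_\infty$ accumulate at $-1/e$.

\subsection{Earlier zero-free regions}

The disk $|\lambda|\le\lambda^*(d)$ is zero-free \cite{She,SS}, and so is a neighborhood of $[0,\lambda_c(d))$ \cite{PR}. Further explicit regions were given by Bencs and Csikv\'ari \cite{BC}, and by Bencs, Csikv\'ari, Srivastava and Vondr\'ak \cite{BCSV}. The latter authors obtained a region at $-\lambda^*(d)$ with a weaker power law than that of the cardioid, and left open whether the true zero-free region matches the cardioid's power law \cite[Section~6]{BCSV}. Theorem~\ref{thm:C}(2) shows that it does. Bencs and Buys \cite{BB} extended the qualitative convergence theorem of \cite{BBP} to hypergraphs.

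\subsection{Organization}

Section~\ref{sec:prelim} states the earlier results that we use. Theorem~\ref{thm:A} is proved in Section~\ref{sec:A}. In Section~\ref{sec:B} we study the smallest invariant convex set of an exponential map and deduce Theorem~\ref{thm:B}. Section~\ref{sec:C} contains the proof of Theorem~\ref{thm:C}. Numbered references follow the arXiv versions of the cited papers.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite degree: the rational recursion}

Put
\[
F_\lambda(z_1,\dots,z_d)=\frac{\lambda}{\prod_{j=1}^d(1+z_j)},\qquad f_\lambda(z)=\frac{\lambda}{(1+z)^d}.
\]
The occupation ratio of a rooted graph is the total weight of the independent sets containing the root, divided by the total weight of the remaining ones. On trees it is computed by the recursion $F_\lambda$.

\begin{lemma}[{\cite[Section~2.1]{BBP}, \cite[Theorem~4.1]{BCSV}}]\label{lem:invariant}
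Let $0\in Y\subseteq\bC\setminus\{-1\}$. Then $\lambda\notin\cZ_d$ in each of the following cases:
\begin{enumerate}
\item $F_\lambda(Y^d)\subseteq Y$;
\item $Y$ is convex and $f_\lambda(Y)\subseteq Y$.
\end{enumerate}
Conversely, if $\lambda\notin\cZ_d$, there is a smallest set $Y$ as in (1), denoted by $S_\lambda$. It consists of $0$ and the values at $\lambda$ of the occupation ratios of rooted trees in which each vertex has at most $d$ children.
\end{lemma}

\begin{lemma}\label{lem:apriori}
If $\lambda\in\cU_d$, $z\in S_\lambda$ and $1\le k\le d-2$, then $|\lambda|\,|1+z|^{-k}\le\lambda_c(d-k)$.
\end{lemma}

\begin{proof}
The number $\lambda(1+z)^{-k}$ is the occupation ratio of a tree of maximum degree at most $d+1$ and root degree at most $k$. By \cite[Lemma~2.7]{BBP}, if such a ratio lies in $\overline{\cZ_{d-k}}$, then $\lambda\in\overline{\cZ_d}$. So it lies in $\cU_{d-k}\subseteq\cC_{d-k}$, whose points have modulus at most $\lambda_c(d-k)$.
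\end{proof}

\subsection{Infinite degree: the exponential map}

Write $E_\Lambda(Z)=\Lambda e^{-Z}$. By \cite[Lemma~2.10]{BBP}, the following definition of $\cU_\infty$ agrees with the original one.

\begin{definition}\label{def:trap}
A \emph{trap} for $\Lambda$ is a compact convex set $K\ni0$ with $E_\Lambda(K)\subseteq K$. We denote by $\cV_\infty$ the set of parameters that have a trap, and by $\cU_\infty$ its interior. For $\Lambda\in\cV_\infty$ we write $K_\Lambda$ for the smallest trap.
\end{definition}

\begin{lemma}[{\cite[Sections~2.2, 3 and 5]{BBP}}]\label{lem:known}
\begin{enumerate}
\item The set $\cV_\infty$ is closed, is star-convex from $0$, and contains the disk $|\Lambda|\le1/e$. Moreover $\cV_\infty\setminus\bR\subseteq\cC_\infty$ and $\cU_\infty\cap\bR=(-1/e,e)$.
\item For every $\Lambda\in\cV_\infty$ we have $0\in\partial K_\Lambda$.
\item There is a real-analytic function $\hat r$, defined for small $\theta>0$, such that $\hat r(\theta)e^{i\theta}\in\partial\cU_\infty$ and $\hat r(\theta)\to e$ as $\theta\to0$.
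\end{enumerate}
\end{lemma}

In particular, all points of $\cU_\infty$ and all non-real points of $\cV_\infty$ have modulus at most $e$.

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

We convert invariant sets for $E_\Lambda$ into invariant sets for $F_\lambda$, and back. Neither conversion needs strict invariance, which is why the estimates are uniform in the parameter.

\subsection{From traps to finite degree}

The integral equation below is modeled on the recursion of Michelen and Perkins \cite{MP} for repulsive gases.

\begin{lemma}\label{lem:inner}
If $\Lambda\in\cV_\infty$, then $\lambda=\Lambda/(d+1)$ is not in $\cZ_d$.
\end{lemma}

\begin{proof}
Let $K$ be a trap and put $Y=\{e^{W/(d+1)}-1:W\in K\}$. Then $0\in Y$ and $-1\notin Y$. Take $z_j=e^{W_j/(d+1)}-1$ with $W_1,\dots,W_d\in K$, and let $z=F_\lambda(z_1,\dots,z_d)$. Consider the equation
\[
W(t)=\int_0^tE_\Lambda\!\left(\frac{W_1+\dots+W_d+W(u)}{d+1}\right)du,\qquad 0\le t\le1.
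\]
If a continuous function $W$ takes values in $K$, then the right-hand side lies in $tK\subseteq K$ by convexity. Since $E_\Lambda$ is Lipschitz on $K$, Picard iteration starting from $W\equiv0$ converges to a solution with values in $K$.

This solution satisfies $W'=(d+1)\,z\,e^{-W/(d+1)}$ and $W(0)=0$. Hence $e^{W(t)/(d+1)}=1+tz$, and $t=1$ gives $z\in Y$. Now apply Lemma~\ref{lem:invariant}(1).
\end{proof}

\subsection{From finite degree to traps}

In this direction we arrange that every error term is real. After exponentiation such errors are positive factors, which a convex set containing $0$ can absorb.

\begin{lemma}\label{lem:outer}
Let $\lambda\notin\cZ_d$, and suppose that $|z|\le\epsilon<1/2$ for all $z\in S_\lambda$. Then
\[
d\cdot\frac{1-\epsilon}{(1+\epsilon)^2}\,e^{-d\epsilon^2}\lambda\in\cV_\infty .
\]
\end{lemma}

\begin{proof}
Let $K$ and $B$ be the closed convex hulls of $S_\lambda$ and of $\{z/(1+z):z\in S_\lambda\}$, respectively. Both contain $0$. In the variables $P_j=z_j/(1+z_j)$ we have $F_\lambda=\lambda\prod_j(1-P_j)$, which is affine in each variable. Therefore
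\begin{equation}\label{eq:affine}
\lambda(1-P)^d\in K\qquad(P\in B).
\end{equation}

Fix $P\in B$, so that $|P|\le\epsilon/(1-\epsilon)<1$. Since
\[
\int_0^1\frac{du}{|1-uP|^2}\ge\frac1{1+|P|}\ge1-\epsilon,
\]
there is $c\in[0,1]$ with $\int_0^c|1-uP|^{-2}du=1-\epsilon$. Then
\[
-\log(1-cP)=\int_0^c\frac{P-u|P|^2}{|1-uP|^2}\,du=(1-\epsilon)P-\eta
\]
for a real number $\eta\ge0$. Thus $e^{-(1-\epsilon)P}=e^{-\eta}(1-cP)$. As $cP\in B$, equation~\eqref{eq:affine} gives
\begin{equation}\label{eq:expB}
\lambda e^{-d(1-\epsilon)P}\in K\qquad(P\in B).
\end{equation}

Put $a=(1+\epsilon)^{-2}$. For $z\in S_\lambda$ we have
\[
az+a|z|^2=a|1+z|^2\cdot\frac z{1+z}\in B.
\]
Taking closed convex hulls gives $aK\subseteq B-[0,\epsilon^2]$. Let $t=d(1-\epsilon)a$ and $z\in K$, and write $az=P-\tau$ with $P\in B$ and $0\le\tau\le\epsilon^2$. By \eqref{eq:expB},
\[
e^{-d\epsilon^2}\lambda e^{-tz}=e^{d(1-\epsilon)\tau-d\epsilon^2}\cdot\lambda e^{-d(1-\epsilon)P}\in K,
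\]
because the first factor on the right lies in $(0,1]$. So $tK$ is a trap for $te^{-d\epsilon^2}\lambda$.
\end{proof}

\subsection{Conclusion of Theorem~\ref{thm:A}}

By Lemma~\ref{lem:inner}, the open set $\cU_\infty/(d+1)$ is disjoint from $\cZ_d$. This proves (1).

For (2), let $d>10^4$ and $\lambda\in\cU_d$. As $\cU_d$ is open, it suffices to show that $(d-C)\lambda\in\cV_\infty$. By Lemma~\ref{lem:known}(1) we may assume that $d|\lambda|\ge1/e$. Let $m=\lfloor d/2\rfloor\ge5000$ and $k=d-m\ge d/2$. Then
\[
d\lambda_c(m)=\frac dm\left(1+\frac1{m-1}\right)^{m+1}<5.5 .
\]
With $b=5.5/(d|\lambda|)$, Lemma~\ref{lem:apriori} gives $|1+z|^{-k}\le b$ for all $z\in S_\lambda$. Taking $z=0$ shows that $b\ge1$, so $|1+z|^{-d}\le b^2$. Each nonzero element of $S_\lambda$ is a value of $F_\lambda$ on $S_\lambda^d$, and hence has modulus at most
\[
|\lambda|b^2\le5.5^2e/d<83/d.
\]
For $\epsilon=83/d$, the coefficient of $\lambda$ in Lemma~\ref{lem:outer} is at least $d(1-3\epsilon-d\epsilon^2)=d-7138$. Part (2) follows by star-convexity.

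The upper bound on the Hausdorff distance follows from (1) and (2), since $|\Lambda|\le e$ on $\cU_\infty$. For the lower bound, the closure of $d\cdot\cU_d$ contains the point
\[
d\lambda_c(d)=(1-1/d)^{-(d+1)}\ge e^{1+1/d}\ge e+e/d.
\]
This completes the proof. \qed

\section{The sets $K_\Lambda$ and the boundary of $\cU_\infty$}\label{sec:B}

We show that $\partial K_\Lambda$ is covered by two line segments and a number of their forward images, and that this number is locally bounded in $\Lambda$. Membership in $\cV_\infty$ then becomes a finite-dimensional analytic condition. The main obstacle is that a limit of the sets $K_\Lambda$ may have a repelling cycle on its boundary.

By symmetry we work in the open upper half-plane $\bH$. Throughout this section $\Lambda\in\bH$, $\theta=\arg\Lambda\in(0,\pi)$ and $E=E_\Lambda$. For a convex set $K$ and $p\in K$, the tangent cone $T_pK$ is the closure of $[0,\infty)\cdot(K-p)$. If $K$ is a trap, then $E'(p)\,T_pK\subseteq T_{E(p)}K$.

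\subsection{Tight traps}

Call a trap $K$ \emph{tight} if $K=\conv(\{0\}\cup E(K))$ and $0\in\partial K$. The trap $K_\Lambda$ is tight, by minimality and Lemma~\ref{lem:known}(2). If $\Lambda_n\to\Lambda$, then a Hausdorff limit of tight traps for $\Lambda_n$ is a tight trap for $\Lambda$.

\begin{lemma}\label{lem:tight}
Let $K$ be a tight trap.
\begin{enumerate}
\item The map $E$ has an attracting fixed point $w\in\Int K$.
\item We have $|\Im(Z-Z')|\le\pi$ for $Z,Z'\in K$. In particular $E$ is injective on $K$.
\item We have $|Z|\le4e^2/|\Lambda|$ for $Z\in K$.
\item If $K\subseteq\Hbar$, then $0\le\Im Z\le\theta$ and $\arg E(Z)=\theta-\Im Z$ for $Z\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Brouwer's theorem there is a fixed point $w\in K$. It is non-real, since $\Lambda=we^w$. The nonzero cone $T_wK$ is invariant under multiplication by $E'(w)=-w$, so it lies in no half-plane. Thus $w\in\Int K$. The map $E$ sends $\Int K$ into itself, but not onto itself, because $0\in K\setminus E(K)$. By the Schwarz lemma $w$ is attracting.

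(2) The set $E(K)$ lies in a closed half-plane with $0$ on its boundary. So the continuous argument $\theta-\Im Z$ of $E(Z)$ ranges over an interval of length at most $\pi$.

(3) For $Z\in K$, put $\Lambda'=\frac12\Lambda e^{-Z/2}$. Then $E_{\Lambda'}(Z'/2)=\frac12E((Z+Z')/2)$, so $K/2$ is a trap for $\Lambda'$. For a dense set of $Z\in K$ the parameter $\Lambda'$ is non-real. Hence $|\Lambda'|\le e$ for all $Z\in K$, and $|E(Z)|=4|\Lambda'|^2/|\Lambda|\le4e^2/|\Lambda|$. Tightness gives the claim.

(4) By (2), the argument $\theta-\Im Z$ lies in $(-\pi,\theta]$. It is nonnegative because $E(Z)\in\Hbar$.
\end{proof}

Let $L(Z)=\Re(\nu(Z-p))$ with $\nu\ne0$. We say that $L$ \emph{supports $K$ at $p$} if $p\in K$ and $L\le0$ on $K$. The \emph{push-forward of $L$ at $p$} is
\[
L^+(W)=\Re\frac{\nu\,(W-E(p))}{E'(p)}=\Re\left(\nu\Big(1-\frac W{E(p)}\Big)\right).
\]
We use two simple facts. First, $L^+(0)=\Re\nu$, so the line $\{L^+=0\}$ passes through $0$ if and only if $\{L=0\}$ is horizontal. Second, $L$ is the first-order part of $L^+\circ E$ at $p$. So if $K$ is a trap, $p\in K$, and $L^+$ supports $K$ at $E(p)$, then $L$ supports $K$ at $p$.

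\begin{lemma}\label{lem:halfplane}
Suppose that $h=-L^+(0)>0$ and $|\Im(Z-p)|\le\pi$. Then
\[
L^+(E(Z))\le h\,\big(e^{L(Z)/h}-1\big).
\]
If moreover $L(Z)\le0$ and $Z\ne p$, then $L^+(E(Z))<0$.
\end{lemma}

\begin{proof}
Normalize $\nu=-e^{i\psi}$ with $|\psi|<\pi/2$, and write $Z-p=x+iy$. Then
\[
h=\cos\psi,\qquad L(Z)/h=-x+y\tan\psi,\qquad L^+(E(Z))=e^{-x}\cos(\psi-y)-\cos\psi.
\]
Both claims follow if $\cos(\psi-y)<e^{y\tan\psi}\cos\psi$ for $y\ne0$. Since $|\psi-y|<3\pi/2$, either the left-hand side is nonpositive or $|\psi-y|<\pi/2$. In the second case the inequality follows from the strict concavity of $\log\cos$.
\end{proof}

For a tight trap $K$, let $\Sigma$ be the set of points of $K$ that lie on a supporting line through $0$. It is the intersection of $K$ with the two boundary rays of $T_0K$. So $\Sigma=[0,P]\cup[0,Q]$ for some $P,Q\in K$, possibly equal to $0$.

\begin{lemma}\label{lem:pullback}
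Let $K$ be a tight trap. A supporting line not through $0$ meets $K$ in a single point, and this point lies in $E(\partial K)$. In particular $\partial K\setminus\Sigma\subseteq E(\partial K)$.
\end{lemma}

\begin{proof}
Let $\ell$ be such a line. By tightness, $K\cap\ell$ is the convex hull of $E(K)\cap\ell$. Choose $p\in K$ with $E(p)\in\ell$, and write $\ell=\{L^+=0\}$, where $L^+$ supports $K$ at $E(p)$. Then $L$ supports $K$ at $p$, so $p\in\partial K$. By Lemma~\ref{lem:halfplane}, no other point of $K$ is mapped to $\ell$.
\end{proof}

A \emph{chain of length $N$} is an orbit segment $Z_0,\dots,Z_N$ of $E$ contained in $\partial K\setminus\Sigma$. If there is no such chain, repeated use of Lemma~\ref{lem:pullback} gives
\begin{equation}\label{eq:cover}
\partial K\subseteq\bigcup_{j=0}^NE^j(\Sigma).
\end{equation}
In the upper half-plane chains are short, because supporting lines turn in a fixed direction. Related curve arguments in finite degree appear in \cite[Section~4]{BCSV}.

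\begin{lemma}\label{lem:turning}
If a tight trap $K\subseteq\Hbar$ has a chain of length $N$, then $(N-1)(\pi-\theta)<\pi$.
\end{lemma}

\begin{proof}
Pulling back a supporting function at $Z_N$ gives functions $L_j(Z)=\Re(\nu_j(Z-Z_j))$ that support $K$ at $Z_j$ and satisfy $L_{j+1}=L_j^+$. For $j<N$ we have $\Re\nu_j=L_{j+1}(0)<0$, so $\psi_j=\arg(-\nu_j)$ lies in $(-\pi/2,\pi/2)$. By Lemma~\ref{lem:tight}(4), the ratio $\nu_{j+1}/\nu_j=-1/Z_{j+1}$ has argument in $[\pi-\theta,\pi]$. Hence $\psi_{j+1}-\psi_j\ge\pi-\theta$ for $j\le N-2$. Summing gives the claim.
\end{proof}

\subsection{Cycles on the boundary}

\begin{lemma}\label{lem:cycle}
If the boundary of a tight trap $K$ contains a full forward orbit of $E$, then it contains a repelling cycle.
\end{lemma}

\begin{proof}
The $\omega$-limit set $X\subseteq\partial K$ of the orbit is compact and nonempty, and $E(X)=X$. By injectivity, $E$ is a homeomorphism of $X$.

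We use the standard expansion argument for hyperbolic maps. The attracting fixed point $w$ attracts the only singular value, which is $0$. Let $O$ be the closure of the orbit of $0$. All its points are attracted to $w\in\Int K$, so $O\cap X=\emptyset$. Put $\Omega=\bC\setminus O$. Then $E^{-1}(\Omega)$ is a proper subdomain of $\Omega$ containing $X$, and $E\colon E^{-1}(\Omega)\to\Omega$ is a covering. So $E$ expands the hyperbolic metric of $\Omega$, uniformly on $X$. Consequently $|(E^m)'|\ge3$ on $X$ for some $m$.

The inverse of $E^m|_X$ is uniformly continuous, so it shrinks all sufficiently small distances by a factor of at least $2$. Cover $X$ by finitely many small subsets, say $k$, and apply this inverse repeatedly. We obtain covers of $X$ by $k$ sets of arbitrarily small diameter. So $X$ is finite, and consists of repelling cycles.
\end{proof}

The next lemma is the main step.

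\begin{lemma}\label{lem:main}
Let $\Lambda_n\in\cV_\infty$ converge to $\Lambda\in\bH$, and suppose that $K_n=K_{\Lambda_n}$ converges to $K$ in the Hausdorff distance. If $\partial K$ contains a repelling cycle of $E$, then $K_n\subseteq\Hbar$ for all large $n$.
\end{lemma}

\begin{proof}
Write $E_n=E_{\Lambda_n}$ and $\theta_n=\arg\Lambda_n$. Let the cycle be $(p_j)_{j\in\mathbb Z/q}$, with exact period $q$ and multiplier $\mu$. Each $T_{p_j}K$ is a sector with opening angle in $(0,\pi]$. The angles cannot decrease along the cycle, so $E'(p_j)T_{p_j}K=T_{p_{j+1}}K$ for all $j$. It follows that $\mu$ is real and $\mu>1$ (compare \cite[Lemma~3.6]{BBP}).

Put $\rho=\mu^{1/q}>1$. Choose $L_0$ supporting $K$ at $p_0$, and define $L_{j+1}=\rho L_j^+$, with the push-forward taken at $p_j$. Then $L_q=L_0$, and each $L_j$ supports $K$ at $p_j$. Let $\ell_j=\{L_j=0\}$. Recall that $0\in\ell_{j+1}$ if and only if $\ell_j$ is horizontal.

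\smallskip
\emph{Step 1: one of the lines $\ell_j$ is the real axis.}
Suppose not. We will cut off the cycle and contradict the minimality of $K_n$. Define $A_j(Z)=\Re(Z/p_j)$ if $0\in\ell_j$, and $A_j\equiv1$ otherwise. For small $\epsilon>0$, the half-plane $H_j=\{L_j+\epsilon A_j\le0\}$ contains $0$ but not $p_j$. We claim that, for small $\epsilon$,
\begin{equation}\label{eq:cut}
(L_{j+1}+\epsilon A_{j+1})(E(Z))<0\qquad(Z\in K\cap H_j).
\end{equation}

Suppose first that $\ell_j$ is not horizontal. Then $A_{j+1}\equiv1$ and $h=-L_j^+(0)>0$. Fix $\alpha\in(1/\rho,1)$ and an open neighborhood $U$ of $p_j$ on which $A_j\ge\alpha$. By Lemma~\ref{lem:halfplane}, the function $L_{j+1}\circ E$ is negative on the compact set $K\setminus U$, so \eqref{eq:cut} holds there for small $\epsilon$. On $K\cap H_j\cap U$ the same lemma gives, for small $\epsilon$,
\[
L_{j+1}(E(Z))\le\rho h\,(e^{-\alpha\epsilon/h}-1)<-\epsilon.
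\]

Suppose next that $\ell_j$ is horizontal. Since $\ell_j\ne\bR$, we have $A_j\equiv1$, while $A_{j+1}(W)=\Re(W/p_{j+1})$. Write $Z-p_j=x+iy$, so that $L_j(Z)=cy$ for a real $c\ne0$. For $Z\in K\cap H_j$ we have $cy<0$ and $\epsilon/|c|\le|y|\le\pi$. The left-hand side of \eqref{eq:cut} equals
\[
e^{-x}\big(\epsilon\cos|y|-\rho|c|\sin|y|\big).
\]
This is negative for $|y|\ge\pi/2$. For $|y|<\pi/2$ it is negative because $\tan|y|\ge|y|\ge\epsilon/|c|$. This proves \eqref{eq:cut}.

Fix such an $\epsilon$. Since \eqref{eq:cut} is strict, compactness gives $E_n(K_n\cap H_j)\subseteq H_{j+1}$ for all $j$ and all large $n$. Then $K_n\cap\bigcap_jH_j$ is a trap for $\Lambda_n$, so $K_n\subseteq H_0$. In the limit $K\subseteq H_0$, which contradicts $p_0\notin H_0$.

\smallskip
\emph{Step 2: the position of the cycle.}
Relabel so that $\ell_0=\bR$. As $\Lambda\in K$, we have $K\subseteq\Hbar$, and Lemma~\ref{lem:tight}(4) applies. Since $p_0=E(p_{q-1})$ is real, we get $p_0>0$ and $\Im p_{q-1}=\theta$. By Lemma~\ref{lem:pullback}, $p_{q-1}$ is the unique highest point of $K$. Moreover
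\[
p_1=t_0\Lambda,\qquad t_0=e^{-p_0}\in(0,1).
\]
So $\ell_1=\bR\Lambda$, and $L_1$ is a positive multiple of $\Im(Z/\Lambda)$.

The lines $\ell_0$ and $\ell_{q-1}$ are horizontal and $\ell_1$ is not, so $q\ge3$. Let $k\in\{2,\dots,q-1\}$ be the least index for which $\ell_k$ is horizontal. Then $\ell_2,\dots,\ell_k$ avoid $0$. Hence $\ell_k$ is the upper horizontal supporting line, so $p_k=p_{q-1}$ and $k=q-1$. Thus
\begin{equation}\label{eq:avoid}
L_j(0)<0\qquad(2\le j\le q-1).
\end{equation}

Put $G(t)=E^{q-2}(t\Lambda)$ and $G_n(t)=E_n^{q-2}(t\Lambda_n)$. The chain rule gives
\begin{equation}\label{eq:mu}
\mu=E'(p_{q-1})\cdot\frac{G'(t_0)}{\Lambda}\cdot E'(p_0)=p_0t_0\,G'(t_0).
\end{equation}
As $E$ is injective on $K$, the maximum of $\Im G$ on $[0,1]$ is attained only at $t_0$. Let $t_n$ maximize $\Im G_n$ on $[0,1]$. Then $t_n\to t_0$. So for large $n$ the derivative $G_n'(t_n)$ is real, and by \eqref{eq:mu} it is positive.

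\smallskip
\emph{Step 3: $\Im G_n(t_n)\le\theta_n$ for large $n$.}
Suppose that this fails along a subsequence. Let $Y_n$ be a highest point of $K_n$, and write $\Im Y_n=\theta_n+\gamma_n$. Then $\gamma_n>0$, because $G_n(t_n)\in K_n$. Also $Y_n\to p_{q-1}$, so $\gamma_n\to0$. The point $E_n(Y_n)$ tends to $p_0$ and has argument $-\gamma_n$. Therefore $\xi_n=\exp(-E_n(Y_n))$ satisfies
\[
\Re\xi_n\to t_0,\qquad\Im\xi_n=(p_0t_0+o(1))\gamma_n .
\]
The convex set $K_n/\Lambda_n$ contains the triangle with vertices $0$, $1$ and $\xi_n$. This triangle contains $t_n+i\eta_n$, where
\[
\eta_n=\min\left\{\frac{t_n}{\Re\xi_n},\frac{1-t_n}{1-\Re\xi_n}\right\}\Im\xi_n=(p_0t_0+o(1))\gamma_n .
\]
So $G_n(t_n+i\eta_n)\in K_n$. But by \eqref{eq:mu},
\[
\Im G_n(t_n+i\eta_n)=\Im G_n(t_n)+(\mu+o(1))\gamma_n>\theta_n+\gamma_n
\]
for large $n$. This contradicts the choice of $Y_n$.

\smallskip
\emph{Step 4: a trap in $\Hbar$.}
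Let $L_{1,n}(Z)=\Im(Z/\Lambda_n)$, and let $L_{2,n},\dots,L_{q-1,n}$ be its successive push-forwards under $E_n$ along the orbit of $t_n\Lambda_n\in K_n$. Each $L_{j,n}$ converges to a positive multiple of $L_j$. So by \eqref{eq:avoid}, for large $n$ we have $L_{j,n}(0)<0$ for $2\le j\le q-1$. Also
\[
L_{q-1,n}(Z)=\frac{\Im Z-\Im G_n(t_n)}{G_n'(t_n)}.
\]
The compact convex set
\[
K_n'=\{Z\in K_n\cap\Hbar:\ L_{j,n}(Z)\le0\text{ for }1\le j\le q-1\}
\]
contains $0$. If $Z\in K_n'$, then $0\le\Im Z\le\theta_n$ by Step~3. Hence $\arg E_n(Z)\in[0,\theta_n]$, which gives $E_n(Z)\in\Hbar$ and $L_{1,n}(E_n(Z))\le0$. The inequalities $L_{j,n}(E_n(Z))\le0$ for $j\ge2$ follow from Lemma~\ref{lem:halfplane}. So $K_n'$ is a trap, and $K_n=K_n'\subseteq\Hbar$.
\end{proof}

\begin{corollary}\label{cor:finite}
For each compact set $A\subseteq\bH$ there is an $N$ such that \eqref{eq:cover} holds for $K=K_\Lambda$ and all $\Lambda\in A\cap\cV_\infty$.
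\end{corollary}

\begin{proof}
Otherwise there are $\Lambda_n\in A\cap\cV_\infty$ such that $K_{\Lambda_n}$ has a chain of length $n$. By Lemma~\ref{lem:tight}(3) we can pass to a subsequence along which $\Lambda_n\to\Lambda$, $K_{\Lambda_n}\to K$, and the initial points of the chains converge. Limits of boundary points of convex sets are boundary points, so $\partial K$ contains a full forward orbit. Lemmas~\ref{lem:cycle} and~\ref{lem:main} give $K_{\Lambda_n}\subseteq\Hbar$ for large $n$. This contradicts Lemma~\ref{lem:turning}.
\end{proof}

\subsection{Conclusion of Theorem~\ref{thm:B}}

The following lemma is also a consequence of \cite[Lemma~4.1]{BBP}. We give a direct proof.

\begin{lemma}\label{lem:radial}
If $\Lambda\in\cV_\infty\cap\bH$, then $(0,1)\cdot\Lambda\subseteq\cU_\infty$.
\end{lemma}

\begin{proof}
Fix $t\in(0,1)$. We choose a trap $K$ for $t\Lambda$. If $K_\Lambda\not\subseteq\Hbar$, take $K=K_\Lambda$. Then $0$ is interior to the interval $\Im K$. Otherwise take $K=K_{t\Lambda}\subseteq tK_\Lambda$. Then $\Im K\subseteq[0,t\theta]$, so by tightness $K$ lies in the sector $(1-t)\theta\le\arg Z\le\theta$. In both cases $\Im(t\xi K)\subseteq\Im K$ for all complex $\xi$ near $1$.

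The function $y\mapsto\min\{x:x+iy\in K\}$ is convex and lower semicontinuous on $\Im K$, hence uniformly continuous. As $tK\subseteq K$, it follows that
\[
t\xi K+\log(1/t)\subseteq K+[0,\infty)
\]
for $\xi$ near $1$. Thus $tE_{t\Lambda}(t\xi K)\subseteq K$, which says that $t\xi K$ is a trap for $t^3\xi\Lambda$. So $t^3\Lambda\in\cU_\infty$.
\end{proof}

For $\theta\in(0,\pi)$ put $r(\theta)=\max\{r\ge0:re^{i\theta}\in\cV_\infty\}$. This function is upper semicontinuous because $\cV_\infty$ is closed, and lower semicontinuous by Lemma~\ref{lem:radial}. So inside $\bH$ both $\partial\cU_\infty$ and $\partial\cV_\infty$ equal the curve $r(\theta)e^{i\theta}$. By Lemma~\ref{lem:known}(1) we have $r(\theta)\to1/e$ as $\theta\to\pi$. By Lemma~\ref{lem:known}(3) we have $r=\hat r$ for small $\theta$. Hence $\partial\cU_\infty$ is a Jordan curve meeting each ray once, and near $e$ it consists of $e$ and two analytic arcs.

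It remains to treat a closed rectangle $A\subseteq\bH$. Take $N$ from Corollary~\ref{cor:finite} and put $R=\max_A4e^2/|\Lambda|$. A parameter $\Lambda\in A$ lies in $\cV_\infty$ if and only if there exist $P,Q\in\bC$ such that the set
\[
Y=\bigcup_{j=0}^NE_\Lambda^j\big([0,P]\cup[0,Q]\big)
\]
lies in the disk $|Z|\le R$ and satisfies $E_\Lambda(\conv Y)\subseteq\conv Y$. Indeed, under this condition $\conv Y$ is a trap. Conversely, if $\Lambda\in\cV_\infty$ and $[0,P]\cup[0,Q]=\Sigma$, then $\partial K_\Lambda\subseteq Y\subseteq K_\Lambda$, so $\conv Y=K_\Lambda$.

Each point of $\conv Y$ is a convex combination of three points of $Y$. The condition is therefore a first-order formula in real variables, built from polynomials and the restrictions of $\exp$, $\sin$ and $\cos$ to $[-R,R]$. By Gabrielov's theorem, a set defined by such a formula is subanalytic \cite{vdD}. So the boundary of $\cV_\infty\cap A$ is a compact subanalytic set. Such a set is a finite union of connected real-analytic submanifolds \cite{BM}. These have dimension at most one, because the boundary of a closed set has empty interior. A closed subarc of $\partial\cU_\infty$ in $\bH$ lies in the interior of such a rectangle, and Theorem~\ref{thm:B} follows. \qed

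\section{Near the boundary of the cardioid}\label{sec:C}

\subsection{Non-real boundary points}

We use the following consequence of a theorem of Ma\~n\'e \cite{Man}: a rational map of degree at least two with an irrationally indifferent fixed point has a recurrent critical point. The covering by contractions at the end of the proof is in the spirit of \cite{BGGS}.

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
The two real points lie on both boundaries. Suppose that $\lambda_n\in\cU_d$ converges to a non-real $\lambda\in\partial\cC_d$, and write $f=f_\lambda$. Since $d\ge3$, Lemma~\ref{lem:apriori} applies with $k=1$. For large $n$ the sets $S_{\lambda_n}$ therefore stay uniformly away from $-1$, and by the recursion they are uniformly bounded. Along a subsequence, their closures converge to a compact set $S\subseteq\bC\setminus\{-1\}$ with $0\in S$ and $F_\lambda(S^d)\subseteq S$.

A fixed point $p$ of $f_\lambda$ has multiplier $\omega=-dp/(1+p)$, and then
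\[
\lambda=-d^d\omega/(\omega+d)^{d+1}.
\]
Thus $\cC_d$ is the set of parameters with an attracting fixed point. The critical points are $-1$ and $\infty$, and $-1\mapsto\infty\mapsto0$. So the attracting fixed point of $f_{\lambda_n}$ attracts $0$, and lies in $\overline{S_{\lambda_n}}$. In the limit we obtain a fixed point $p\in S$ of $f$ with multiplier $|\omega|\le1$. Since $\lambda\notin\cC_d\cup\bR$, we have $|\omega|=1$ and $\omega\notin\bR$.

Neither critical point is recurrent: both lie outside $S$, while their orbits eventually remain in $S$. By Ma\~n\'e's theorem, $\omega$ is a root of unity, of some order $q\ge3$. So $p$ is parabolic. It lies in the Julia set, and the critical orbit converges to $p$ without landing on it. In particular $p$ is not isolated in $S$. We show that $S$ contains a neighborhood of $p$. The iterates of $f$ are then bounded near $p$, which is the desired contradiction.

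Let $\Phi$ be the function of $d^q$ variables obtained by composing $F_\lambda$ along the $d$-ary tree of depth $q$. At $(p,\dots,p)$, each partial derivative of $\Phi$ equals $\delta=(\omega/d)^q=d^{-q}\le1/27$. For $a\ne0$ with $p+a\in S$, put $S'=(S-p)/a$ and
\[
h_j(\zeta)=\frac{\Phi\big(p+a\zeta,\dots,p+a\zeta,f^j(p+a)\big)-p}{a},\qquad0\le j<q.
\]
Each $h_j$ maps $S'$ into itself. As $a\to0$, it converges locally uniformly to $\zeta\mapsto(1-\delta)\zeta+\delta\omega^j$.

Let $D=\{|\zeta|\le1/4\}$. For $\zeta\in D$ there is a $j$ with $\Re(\bar\zeta\omega^j)\ge|\zeta|/2$, because $q\ge3$. For this $j$,
\[
|\zeta-\delta\omega^j|^2\le|\zeta|^2-\delta|\zeta|+\delta^2\le\frac1{16}-\frac\delta4+\delta^2<\frac{(1-\delta)^2}{16}.
\]
So the images of a fixed smaller disk under the limit maps cover $D$. By Rouch\'e's theorem we can fix $a$ so small that $D\subseteq\bigcup_jh_j(D)$, and also $|h_j'|\le1-\delta/2$ on the unit disk.

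Let $\eta$ be the largest distance from a point of $D$ to $S'$. As $0\in S'$, we have $\eta\le1/4$. Any $\zeta\in D$ equals $h_j(\zeta')$ for some $j$ and some $\zeta'\in D$. Applying $h_j$ to a point of $S'$ nearest to $\zeta'$ shows that $\zeta$ is within $(1-\delta/2)\eta$ of $S'$. Hence $\eta=0$, that is, $p+aD\subseteq S$.
\end{proof}

\subsection{Around $-\lambda^*(d)$}

Let $2\le d<\infty$ and $\lambda=-\lambda^*(d)e^{s+i\beta}$, with $s=\sigma^2$ and $\sigma\ge0$. In the coordinate $W=-(d+1)z$, the map $f_\lambda$ becomes
\begin{equation}\label{eq:W}
W\mapsto e^{s+i\beta}g(W-1),\qquad g(v)=(1-v/d)^{-d}.
\end{equation}
Put $V(v)=e^{s}g(v)-1$ and $\phi(v)=\sigma v+v^2-Mv^3$. A multiple of $\phi$ will give the lower boundary of an invariant convex set.

\begin{lemma}\label{lem:barrier}
There are absolute constants $M,v_0>0$ such that
\[
\phi(V(v))\le g'(v)\phi(v)+6\sigma^3\qquad(0\le v,\sigma\le v_0).
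\]
\end{lemma}

\begin{proof}
We have $|g|\le4$ on the unit disk, so all Taylor remainders below are uniform in $d$. Write $g(v)=1+v+\frac a2v^2+O(v^3)$, where $a=1+1/d$. Let $\Delta(v,\sigma)=\phi(V(v))-g'(v)\phi(v)$. For $\sigma=0$,
\[
V^2-g'v^2=O(v^4),\qquad V^3-g'v^3=\tfrac a2v^4+O(v^5).
\]
So we can fix $M$ such that $\Delta(v,0)\le0$ for small $v\ge0$.

The Taylor series of $\Delta$ in $(v,\sigma)$ begins with the cubic terms
\[
(\sigma+2v)\big(\tfrac a2v^2+\sigma^2\big)-av(\sigma v+v^2)=\sigma\big(\sigma^2+2v\sigma-\tfrac a2v^2\big).
\]
For small $v,\sigma\ge0$ it follows that
\begin{align*}
\Delta(v,\sigma)-\Delta(v,0)&=\sigma\big(\sigma^2+2v\sigma-\tfrac a2v^2+O((v+\sigma)^3)\big)\\
&\le\sigma\big(2\sigma^2+2v\sigma-\tfrac14v^2\big)\le6\sigma^3.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
First let $d$ be finite. Decrease $v_0$ so that $v_0\le\min\{1/2,1/(6M)\}$ and $V(v_0)\le2v_0$ for $\sigma\le v_0$. On $[0,2v_0]$ the function $\phi$ is then convex and at least $v^2/2$, and $\phi(v)/(1+v)$ is increasing. Redefine $\phi$ to be $0$ for $v<0$, which preserves convexity. Put $\kappa=5/v_0^2$, and assume that
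\begin{equation}\label{eq:range}
6\kappa\sigma^3\le\beta\le2/5,\qquad\sigma\le v_0.
\end{equation}
We claim that the convex set
\[
T=\{W=1+v+iy:\ |W|\le2,\ v\le v_0,\ y\ge\kappa\phi(v)\}
\]
is invariant under \eqref{eq:W}. It contains $0$, and it avoids the point $d+1$, which corresponds to $z=-1$. So the claim and Lemma~\ref{lem:invariant}(2) give $\lambda\notin\cZ_d$.

Let $W=1+v+iy\in T$ have image $W_1=1+v_1+iy_1$, and put $u=\max\{v,0\}$. Then
\[
|W_1|\le e^sg(v)\le1+V(u)\le1+2v_0\le2 .
\]
In particular $v_1\le V(u)\le2v_0$. The argument of $W_1$ is $\beta+d\alpha$, where $\alpha=\arctan(y/(d-v))$. It lies in $[0,\pi)$, because $0\le d\alpha\le2/(1-v_0/2)\le8/3$. Thus $y_1\ge0$, and $W_1\in T$ if $v_1\le0$.

If $v_1>0$, the argument is less than $\pi/2$. Superadditivity of the tangent gives
\[
\frac{y_1}{1+v_1}=\tan(\beta+d\alpha)\ge\beta+d\tan\alpha=\beta+y\,\frac{g'(v)}{g(v)}\ge6\kappa\sigma^3+\kappa\phi(u)\frac{g'(u)}{g(u)} .
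\]
On the other hand, $1+V(u)\ge g(u)\ge1$, so Lemma~\ref{lem:barrier} gives
\[
\frac{\phi(v_1)}{1+v_1}\le\frac{\phi(V(u))}{1+V(u)}\le6\sigma^3+\phi(u)\frac{g'(u)}{g(u)} .
\]
Therefore $y_1\ge\kappa\phi(v_1)$. Finally, $2\ge y_1\ge\kappa v_1^2/2$ forces $v_1\le v_0$. This proves the claim.

For a sufficiently small absolute constant $c_1$, condition \eqref{eq:range} holds whenever $0\le\beta<2/5$ and $0\le s<c_1\beta^{2/3}$. Negative $\beta$ follows by conjugation, and negative $s$ is covered by the Shearer disk. The region $|\beta|<2/5$, $s<c_1|\beta|^{2/3}$ is open and zero-free, so it lies in $\cU_d$.

For the converse we use $\cU_d\subseteq\cC_d$. Substitute $u=e^{i\psi}$, with $0\le\psi\le\pi$, in the parametrization of $\cC_d$. This gives the curve $-\lambda^*(d)e^{s(\psi)+i\beta(\psi)}$, where $\beta(0)=0$ and
\begin{align*}
s(\psi)&=-\frac{d+1}2\log\left(1-\frac{4d}{(d+1)^2}\sin^2\frac\psi2\right)\le\frac92\psi^2,\\
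\beta'(\psi)&=\frac{d(d-1)(1-\cos\psi)}{|d+e^{i\psi}|^2}\ge\frac29(1-\cos\psi).
\end{align*}
So $\beta$ increases from $0$ to $\pi$, and this curve and its conjugate bound the star-shaped domain $\cC_d$. Moreover $\beta(\psi)$ is at least an absolute constant times $\psi^3$. Hence $s\le c_2|\beta|^{2/3}$ on $\cC_d$, for an absolute constant $c_2$.

The case $d=\infty$ follows by letting $d\to\infty$ in Theorem~\ref{thm:A}. Indeed, both $(d-C)\lambda^*(d)$ and $(d+1)\lambda^*(d)$ tend to $1/e$, the set $\cV_\infty$ is closed, and the region $s<c_1|\beta|^{2/3}$ is open.
\end{proof}

\end{document}
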